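\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{PCC}{Pair Correlation Conjecture (PCC)}
\newtheorem*{NBH}{Narrow Box Hypothesis (NBH)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[One-sided pair correlation and simple and critical zeros]{One-sided pair correlation for the zeros of the Riemann zeta-function: simple and critical zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldston, Lee, Schettler and Suriajaya showed, without the Riemann Hypothesis (RH), that Montgomery's Pair Correlation Conjecture (PCC) forces 100\% of the zeros of the Riemann zeta-function to be simple and critical. We weaken the hypothesis in two ways, also without RH. First, it suffices that the number of pairs of ordinates within each given distance is at least the predicted number, even when the pairs created by multiple zeros and by zeros off the line are included in the count. This inequality also implies PCC itself. Second, a lower bound for pairs of unequal ordinates on any single interval of $\ell$ mean spacings gives the proportion $1-\exp(-c\ell^{3/4})$. The earlier method gives $1-O(\sqrt{\log \ell}/\ell)$ for the interval $(0,\ell]$. Both results come from new unconditional formulas for the error term in PCC. We show that the exponent $3/4$ is best possible for the information used in the proof.
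\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta(s)$, repeated according to multiplicity. The Riemann Hypothesis (RH) is not assumed, except in one comparison in Section \ref{sec:limits}. Put
\begin{equation}\label{defs}
L:=\frac{\log T}{2\pi},\qquad
\cN(\lambda):=\sum_{\substack{0<\gamma,\gamma'\le T\\ 0<(\gamma'-\gamma)L\le\lambda}}1,\qquad
G(\lambda):=\int_0^\lambda\left(1-\Big(\frac{\sin\pi u}{\pi u}\Big)^2\right)du .
\end{equation}
Montgomery's Pair Correlation Conjecture {\bf PCC} predicts that $\cN(\lambda)\sim G(\lambda)TL$ for every $\lambda>0$. Goldston, Lee, Schettler and Suriajaya \cite[Theorem 1]{GLSS1}, developing a method of Gallagher and Mueller \cite{GM78}, deduced from {\bf PCC} that asymptotically 100\% of the zeros are simple and on the critical line. Each of our two main theorems contains their result.

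\begin{theorem}\label{thm1}
Suppose that for every fixed $\lambda>0$ we have, as $T\to\infty$,
\begin{equation}\label{lower}
\sum_{\substack{0<\gamma,\gamma'\le T\\ |\gamma'-\gamma|L\le\lambda}}1\ \ge\ \big(1+2G(\lambda)+o(1)\big)TL .
\end{equation}
Then asymptotically $100\%$ of the zeros of $\zeta(s)$ are simple and on the critical line, and {\bf PCC} is true.
\end{theorem}

The sum in \eqref{lower} includes all pairs with $\gamma=\gamma'$. Multiple zeros and zeros off the line supply extra pairs of this kind, and so appear to make \eqref{lower} easier to satisfy. Nevertheless \eqref{lower} forces them to have density zero. Our second theorem needs only a bounded range of $\lambda$, which may be located anywhere.

\begin{theorem}\label{thm2}
There are absolute constants $c>0$ and $\ell_0$ with the following property. Suppose that $\cN(\lambda)\ge (G(\lambda)+o(1))TL$ for every fixed $\lambda$ in one interval $I\subset(0,\infty)$ of length $\ell\ge\ell_0$. Then at least
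\[
\big(1-\exp(-c\ell^{3/4})+o(1)\big)TL
\]
of the zeros with $0<\gamma\le T$ are simple and on the critical line. In particular, the proportion is $100\%$ if there are arbitrarily long such intervals, however sparse.
\end{theorem}

The argument of \cite{GLSS1} also uses only a lower bound for $\cN(\lambda)$, and for $I=(0,\ell]$ it gives the proportion $1-O(\sqrt{\log\ell}/\ell)$. It gives no information under \eqref{lower}; see Remark \ref{rem:GM}. With no hypothesis at all, the proportion $0.6725$ was obtained in the paper of Alp\"oge and Furman \cite{AF26}, by an argument they attribute to Claude. Lamzouri \cite{Lam26} gave another proof, and Knausg\aa rd \cite{Kna26} reached $0.6735$. We do not improve these unconditional proportions.

The proofs start from the explicit formula, which evaluates smooth sums over the complex zeros. We pass to sums over the ordinates using Selberg's density estimate \cite{Sel46} and moment bounds of Fujii \cite{Fuj74} and Tsang \cite{Tsa86}. Maples and Rodgers \cite{MR15} used such a comparison to prove a central limit theorem, for which a bounded error is enough. We need two finer facts about the error. To leading order it is a second derivative, which leads to Theorem \ref{thm1}. It is also nearly proportional to the number of zeros off the line, so that it can be absorbed into the quantity being estimated. This leads to Theorem \ref{thm2}.

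\section{Counting zeros off the line and in short intervals}\label{sec:count}

The number of zeros with $0<\gamma\le T$ is
\begin{equation}\label{RvM}
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+\frac78+S(T)+O\Big(\frac1T\Big),\qquad S(T)\ll\log T .
\end{equation}
Thus $N(T)\sim X$, where $X:=TL$. We rescale the zeros by writing
\[
z_\rho=x_\rho+iy_\rho,\qquad x_\rho:=\gamma L,\qquad y_\rho:=(\beta-\tfrac12)L .
\]
From now on, sums and counts over $\rho$ are restricted to $0<\gamma\le T$. By the functional equation, the multiset of the $z_\rho$ is invariant under complex conjugation. We write $e(u)=e^{2\pi iu}$, $\wh f(\alpha)=\int f(u)e(-\alpha u)\,du$, and
\[
\langle F\rangle:=\frac1X\int_{\R}F(t)\,dt,\qquad \|F\|_k:=\langle |F|^k\rangle^{1/k}.
\]
The parameters $\ell$, $k$ and $A$ below are held fixed as $T\to\infty$. Estimates are asserted for $T$ large in terms of these parameters, with implied constants independent of them unless we say otherwise.

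Selberg \cite[Theorem 1]{Sel46} proved that $O(T^{1-(\sigma-1/2)/4}\log T)$ zeros have $\beta>\sigma$ and $0<\gamma\le T$, uniformly for $1/2\le\sigma\le1$. Hence, uniformly for $v\ge0$,
\begin{equation}\label{density}
\#\{\rho:|y_\rho|>v\}\ll Xe^{-v}.
\end{equation}
Tsang's form \cite[Theorem 4]{Tsa86} of Fujii's theorem gives, for $0<h<1$, positive integers $j$, and an absolute constant $C$,
\[
\int_V^{2V}\big(S(\tau+h)-S(\tau)\big)^{2j}d\tau\ll V(Cj)^j\big(j+\log(2+h\log V)\big)^j .
\]
Take $h=\ell/L$, sum over dyadic $V$ between $\sqrt T$ and $T$, and use \eqref{RvM}. The range $\tau\le\sqrt T$ is negligible because $S(\tau)\ll L$ there. We find that $n_\ell(t):=\#\{\rho:t<x_\rho\le t+\ell\}$ satisfies
\begin{equation}\label{counts}
\|n_\ell\|_k\ll \ell+k\qquad(\ell\ge1,\ k\ge1).
\end{equation}

\section{The Pair Correlation Conjecture and its error term}

In the notation \eqref{defs}, the conjecture of Montgomery \cite{Mon73} is formulated in \cite{GLSS1} as follows.

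\begin{PCC}
As $T\to\infty$, $\cN(\lambda)=(G(\lambda)+o(1))TL$ uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
\end{PCC}

Theorem \ref{thm1} has a companion which assumes only an upper bound, and which assumes nothing about pairs with $\gamma=\gamma'$.

\begin{corollary}\label{cor1}
The conclusions of Theorem \ref{thm1} hold if, for all fixed $0<\lambda_1<\lambda_2$,
\begin{equation}\label{upper}
\cN(\lambda_2)-\cN(\lambda_1)\le\big(G(\lambda_2)-G(\lambda_1)+o(1)\big)TL .
\end{equation}
\end{corollary}

Close pairs can be ignored altogether if most zeros are already known to be near the line. The next hypothesis is a density one version of a hypothesis of Goldston and Suriajaya \cite{GS26}. It is a necessary condition for 100\% of the zeros to be critical.

\begin{NBH}
For each fixed $\varepsilon>0$, only $o(TL)$ zeros with $0<\gamma\le T$ have $|\beta-\frac12|L>\varepsilon$.
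\end{NBH}

\begin{theorem}\label{thm3}
Assume {\bf NBH}, and let $\lambda_0>0$ be arbitrary. Suppose that \eqref{lower} holds for all $\lambda\ge\lambda_0$, or that \eqref{upper} holds for all $\lambda_2>\lambda_1\ge\lambda_0$. Then the conclusions of Theorem \ref{thm1} hold.
\end{theorem}

We have not been able to remove {\bf NBH} from this theorem.

Let $N^\circledast(T)$ be the number of pairs with $0<\gamma=\gamma'\le T$, and define the error terms
\begin{equation}\label{errors}
a(T):=\frac{N^\circledast(T)}{X}-1,\qquad \Delta(T,\lambda):=\frac{\cN(\lambda)}X-G(\lambda),\qquad E(T,\lambda):=a(T)+2\Delta(T,\lambda).
\end{equation}
Then \eqref{lower} says that $\liminf_{T\to\infty} E(T,\lambda)\ge0$. We have $E(T,\lambda)=\mu_T([-\lambda,\lambda])$ for the even signed measure
\[
\mu_T:=\frac1X\sum_{\rho,\rho'}\delta_{x_\rho-x_{\rho'}}-\nu,\qquad \nu:=\delta_0+\left(1-\Big(\frac{\sin\pi u}{\pi u}\Big)^2\right)du .
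\]
At most $\int n_1(t)n_2(t+u)\,dt$ pairs have $x_\rho-x_{\rho'}\in[u,u+1]$. So \eqref{counts} and the Cauchy--Schwarz inequality give
\begin{equation}\label{bounded}
|\mu_T|([u,u+1])\ll1\qquad\text{uniformly for } u\in\R .
\end{equation}
Every sequence $T\to\infty$ therefore has a subsequence along which $\mu_T$ converges vaguely to some $\mu$. We call $\mu$ a \emph{limit measure}, and $E(\lambda):=\mu([-\lambda,\lambda])$ a \emph{limit function}. Along the subsequence, $\mu_T(h)\to\mu(h)$ for Schwartz functions $h$, by \eqref{bounded}. Since $\mu_T+\nu\ge0$, we also have $\mu\ge\limsup\mu_T$ on compact sets and $\mu\le\liminf\mu_T$ on bounded open sets.

\section{Two unconditional average pair correlation formulas}

Fix an even function $K$ with $0\le K\le K(0)=1$ such that $\wh K$ is smooth and supported in $[-\frac12,\frac12]$.

\begin{prop}\label{prop1}
Every limit function satisfies
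\begin{equation}\label{sumrule}
\lim_{\ell\to\infty}\int_0^\infty\lambda E(\lambda)K(\lambda/\ell)\,d\lambda=0 .
\end{equation}
If {\bf NBH} holds, then for all integers $j\ge0$ and all $\ell\ge100$,
\begin{equation}\label{allrules}
\int_0^\infty\lambda^{2j+1}E(\lambda)K(\lambda/\ell)\,d\lambda=0 .
\end{equation}
\end{prop}

Write $E^{\pm}=\max(\pm E,0)$. It follows from \eqref{sumrule} that
\begin{equation}\label{balance}
\int_0^\infty\lambda E^+(\lambda)\,d\lambda=\int_0^\infty\lambda E^-(\lambda)\,d\lambda ,
\end{equation}
where both sides may be infinite. Indeed, if one side is finite then so is the other by Fatou's lemma, and equality follows by dominated convergence. Thus an excess of pairs at one distance must be balanced by a shortage at another. Formula \eqref{sumrule} is analogous to the second moment condition of Stillinger and Lovett \cite{SL68} for charged particles. On RH, Proposition \ref{prop1} follows directly from Montgomery's theorem \cite{Mon73}.

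For the second formula, fix an even function $\varphi\ge0$ of integral $1$, supported in $[-\frac14,\frac14]$, with
\begin{equation}\label{phi}
\wh\varphi(\xi),\ \wh\varphi\,'(\xi),\ \wh\varphi\,''(\xi)\ll\exp(-|\xi|^{9/10}).
\end{equation}
For example, take $\wh\varphi(\xi)=\prod_{n\ge1}(\sin(c_n\xi)/(c_n\xi))^3$ with $c_n$ a small constant times $n^{-21/20}$. Put $w=\varphi*\varphi$. For an interval $I\subset(0,\infty)$ of length $\ell$ and midpoint $A$, let
\[
\Delta_I(T):=\frac1\ell\int_I\Delta(T,\lambda)\,w\Big(\frac{\lambda-A}\ell\Big)d\lambda .
\]
Finally, let $b(T)X$ be the number of zeros with $0<\gamma\le T$ that are multiple or lie off the critical line.

\begin{prop}\label{prop2}
Let $\ell$ exceed a suitable absolute constant, and let $k$ be an even integer with $2\le k\le\ell^{3/4}$. For every fixed interval $I\subset(0,\infty)$ of length $\ell$ and all sufficiently large $T$,
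\begin{equation}\label{average}
|a(T)+2\Delta_I(T)|\ll\left(\frac{k^{5/2}}{\ell^2}+\frac{k^4}{\ell^3}\right)\big(b(T)+e^{-k}\big),
\end{equation}
with an absolute implied constant.
\end{prop}

The two propositions are proved in Sections \ref{sec:sums}--\ref{sec:prop2}.

\begin{remark}\label{rem:GM}
In our notation, the formula of Gallagher and Mueller used in \cite[Section 6]{GLSS1} reads
\[
\frac1\ell\int_0^\ell E(T,\lambda)\,d\lambda\ll\frac{\sqrt{\log(2+\ell)}}{\ell}.
\]
Every non-negative integrable function satisfies such a bound, so it cannot yield Theorem \ref{thm1}. The left side of \eqref{average} is the size of a smooth average of $E(T,\lambda)$ over $I$, and already for $k=2$ it is $O(\ell^{-2})$.
\end{remark}

\section{Horizontal multiplicity}

As in \cite[Section 7]{GLSS1}, where this formulation is credited to Soundararajan, let $H(\gamma)$ be the number of zeros with ordinate $\gamma$. Then $N^\circledast(T)=\sum_\rho H(\gamma)$. Each zero counted by $b(T)$ has $H(\gamma)\ge2$, and so
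\begin{equation}\label{ba}
b(T)\le a(T)+o(1).
\end{equation}
There is also a bound in the other direction. A horizontal line carries at most one simple critical zero, so $N^\circledast(T)-N(T)$ is at most twice the sum of $H(\gamma)$ over the zeros counted by $b(T)$. Moreover $\sum_\rho H(\gamma)^2\le\int n_1(t)^3dt\ll X$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ab}
|a(T)|\ll\sqrt{b(T)}+o(1).
\end{equation}

\begin{lemma}\label{lem:zero}
If every limit function vanishes almost everywhere, then $b(T)\to0$ and {\bf PCC} holds.
\end{lemma}

\begin{proof}
Limit functions are right-continuous and limit measures are even, so every limit measure is zero. Hence $\mu_T\to0$ vaguely. It follows that $\limsup a(T)\le0$ and that $E(T,\lambda)\to0$ for each $\lambda>0$. By \eqref{ba}, both $a(T)$ and $b(T)$ tend to $0$. Thus $\Delta(T,\lambda)\to0$. The convergence is locally uniform since $\cN$ is monotonic and $G$ is continuous.
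\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{lower}, every limit function is non-negative. By \eqref{balance} it vanishes almost everywhere, and Lemma \ref{lem:zero} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{upper}, every limit function $E$ is non-increasing on $(0,\infty)$. If $E$ took a negative value, the left side of \eqref{balance} would be finite and the right side infinite. So $E\ge0$, and we conclude as before.
\end{proof}

\begin{remark}
Theorem \ref{thm1} has an explicit unconditional form. Let $d(\lambda):=\limsup_{T\to\infty}\max(-E(T,\lambda),0)$ be the amount by which \eqref{lower} fails. Then
\[
b^*:=\limsup_{T\to\infty}b(T)\le3\left(\int_0^\infty\lambda\,d(\lambda)\,d\lambda\right)^{3/5}.
\]
To see this, take a limit function along a sequence on which $b(T)\to b^*$. We have $E^-\le d$, while \eqref{ba} gives $E(\lambda)\ge b^*-2G(\lambda)\ge b^*-\kappa\lambda^3$ with $\kappa=2\pi^2/9$. The left side of \eqref{balance} is therefore at least $\frac3{10}\kappa^{-2/3}(b^*)^{5/3}$, and $(10/3)^{3/5}\kappa^{2/5}<3$.
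\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $c$ be a small absolute constant, let $\ell$ be large, and choose an even $k$ with $c\ell^{3/4}\le k\le2c\ell^{3/4}$. The first factor on the right of \eqref{average} is $O(\ell^{-1/8}+c^4)$. Hence
\begin{equation}\label{half}
|a(T)+2\Delta_I(T)|\le\tfrac12\big(b(T)+\exp(-c\ell^{3/4})\big).
\end{equation}
We combine this with \eqref{ba} and move the term $\frac12b(T)$ to the left, obtaining
\begin{equation}\label{final}
b(T)\le-4\Delta_I(T)+\exp(-c\ell^{3/4})+o(1).
\end{equation}
Since $\Delta(T,\lambda)\ge-G(\lambda)$, Fatou's lemma and the hypothesis give $\liminf\Delta_I(T)\ge0$. The theorem follows.
\end{proof}

In averaged form, the hypothesis of Theorem \ref{thm2} is necessary as well as sufficient.

\begin{corollary}\label{cor2}
Let $I_1,I_2,\ldots$ be any bounded intervals in $(0,\infty)$ whose lengths tend to infinity. Asymptotically $100\%$ of the zeros are simple and critical if and only if
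\[
\limsup_{n\to\infty}\ \liminf_{T\to\infty}\Delta_{I_n}(T)\ge0 .
\]
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{final}, and necessity from \eqref{ab} and \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Every limit function $E$ is non-negative or non-increasing on $(\lambda_0,\infty)$. In either case $E$ does not change sign on some half-line $(\lambda_1,\infty)$ with $\lambda_1>0$. Letting $\ell\to\infty$ in \eqref{allrules} and using Fatou's lemma, we get
\[
\int_{\lambda_1}^\infty(\lambda/\lambda_1)^{2j+1}|E(\lambda)|\,d\lambda\le\int_0^{\lambda_1}|E(\lambda)|\,d\lambda\qquad(j\ge0).
\]
Letting $j\to\infty$ shows that $E=0$ almost everywhere on $(\lambda_1,\infty)$. Now \eqref{allrules} gives $\int_0^{\lambda_1}\lambda^{2j+1}E(\lambda)\,d\lambda=0$ for all $j$. Polynomials in $\lambda^2$ are dense in $C[0,\lambda_1]$, so $E=0$ almost everywhere, and Lemma \ref{lem:zero} applies.
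\end{proof}

\section{Sums over zeros and sums over ordinates}\label{sec:sums}

We say that $f$ has \emph{bandwidth} $\delta$ if $\wh f$ is real, even, smooth and supported in $[-\delta,\delta]$. Such an $f$ is entire. Define
\[
P_f(t):=\sum_\rho f(z_\rho-t)-\int_0^Xf(u-t)\,du,\qquad R_f(t):=\sum_\rho f(x_\rho-t)-\int_0^Xf(u-t)\,du,
\]
and $D_f:=P_f-R_f$. By the symmetry of the zeros these functions are real, and the odd terms cancel when we expand $D_f$ in powers of the $y_\rho$. In particular
\begin{equation}\label{taylor}
|D_f(t)|\le\frac12\sum_\rho y_\rho^2\max_{|v|\le|y_\rho|}|f''(x_\rho-t+iv)| .
\end{equation}
The next lemma is a standard consequence of the explicit formula; compare Hughes and Rudnick \cite{HR02}.

\begin{lemma}\label{lem:primes}
Let $k\ge2$ be even, let $f$ be fixed with bandwidth $\delta\le1/(4k)$, and put $\sigma_f^2:=\int|\alpha|\wh f(\alpha)^2d\alpha$. Then
\begin{equation}\label{primes}
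\|P_f\|_2^2=\sigma_f^2+o(1),\qquad \|P_f\|_k\ll\sqrt k\,\sigma_f .
\end{equation}
\end{lemma}

\begin{proof}
In this proof the error terms may depend on $f$ and $k$. For $|y|\le L/2$ we have $f(x+iy)\ll T^{\delta/2}(1+|x|)^{-4}$. By \eqref{RvM},
\[
P_f(t)\ll T^{\delta/2}L\big(1+\operatorname{dist}(t,[0,X])\big)^{-3}.
\]
So the $t$ outside $J:=[\sqrt T,X-\sqrt T]$ contribute $O(T^{5/8}L^k/X)=o(1)$ to $\|P_f\|_k^k$.

For $t\in J$, apply the explicit formula \cite[Theorem 5.12]{IK04} to $F(r)=f(rL-t)$. It states that the sum of $F((\rho-\frac12)/i)$ over all non-trivial zeros equals
\[
F(\tfrac i2)+F(-\tfrac i2)+\frac1{2\pi}\int_\R F(r)\Big(\re\frac{\Gamma'}{\Gamma}\big(\tfrac14+\tfrac{ir}2\big)-\log\pi\Big)dr-\frac1\pi\re\sum_n\frac{\Lambda(n)}{\sqrt n}\wh F\Big(\frac{\log n}{2\pi}\Big).
\]
The terms $F(\pm i/2)$ and the zeros with $\gamma\notin(0,T]$ contribute $o(1)$. By Stirling's formula, uniformly on $J$,
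\[
P_f(t)=\wh f(0)\Big(\frac{\log t}{\log T}-1\Big)-2\re\sum_{n\le T^\delta}a_nn^{-it/L}+o(1),\qquad a_n:=\frac{\Lambda(n)}{\sqrt n\log T}\wh f\Big(\frac{\log n}{\log T}\Big).
\]
The first term is bounded on $J$ and is $o(1)$ for $t\ge T$, so its $k$-norm on $J$ is $o(1)$. For the second term we use the mean value theorem \cite{MV74}
\[
\int_0^T\Big|\sum_{n\le Y}b_nn^{-i\tau}\Big|^2d\tau=(T+O(Y))\sum_{n\le Y}|b_n|^2 .
\]
The sum over proper prime powers is bounded and has mean square $O(L^{-2})$, so its $k$-norm on $J$ is also $o(1)$. There remains $\Pi(\tau):=\sum_pa_pp^{-i\tau}$ with $\tau=t/L$. Since $\Pi\ll T^{\delta/2}$, we may integrate it over all of $0\le\tau\le T$. By the prime number theorem, $\sum_pa_p^2\to\sigma_f^2/2$. Also $\int_0^T\Pi^2\,d\tau\ll T^\delta$, and the first assertion follows. The mean value theorem applied to $\Pi^{k/2}$ gives
\[
\frac1T\int_0^T|\Pi(\tau)|^kd\tau\le(k/2)!\,(\sigma_f^2/2)^{k/2}+o(1).
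\]
Hence $\|P_f\|_k\le\sqrt k\,\sigma_f+o(1)$.
\end{proof}

We can now express the error term in {\bf PCC} through the zeros off the line.

\begin{lemma}\label{lem:identity}
If $f$ and $g$ are fixed and have bandwidth $1/8$, then
\[
\mu_T(f*g)=-\langle D_g(2R_f+D_f)\rangle+o(1)=\langle D_g(D_f-2P_f)\rangle+o(1).
\]
\end{lemma}

\begin{proof}
Let $h=f*g$. For complex $z,z'$ we have $\int f(z-t)g(z'-t)\,dt=h(z-z')$. This is unchanged when $f$ and $g$ are exchanged, so $\langle R_gD_f\rangle=\langle R_fD_g\rangle$. Only $o(X)$ of the $x_\rho$ lie within $\sqrt T$ of $0$ or $X$, and $N(T)\sim X$. Expanding the product therefore gives
\[
\langle R_fR_g\rangle=\frac1X\sum_{\rho,\rho'}h(x_\rho-x_{\rho'})-\wh h(0)+o(1).
\]
The Fourier transform of $\nu$ is $\delta_0+\min(|\alpha|,1)\,d\alpha$. By Lemma \ref{lem:primes} and polarization,
\[
\langle P_fP_g\rangle=\int|\alpha|\wh h(\alpha)\,d\alpha+o(1)=\nu(h)-\wh h(0)+o(1).
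\]
Thus $\mu_T(h)=\langle R_fR_g\rangle-\langle P_fP_g\rangle+o(1)$. Now substitute $P=R+D$.
\end{proof}

To estimate \eqref{taylor}, put $\omega(u):=(1+|u|/\ell)^{-2}$. For a sub-multiset $\cB$ of the zeros and for $M\ge0$, define
\[
W_\cB(t):=\sum_{\rho\in\cB}\omega(x_\rho-t),\qquad Y_{k,M}(t):=\frac1{\ell^2}\sum_{|y_\rho|>M}y_\rho^2\,e^{|y_\rho|/(4k)}\,\omega(x_\rho-t).
\]
We write $W$ for $W_\cB$ when $\cB$ contains all the zeros. The last bound below is a version, uniform in $k$, of the $L^k$ density estimate of Maples and Rodgers \cite[Section 4]{MR15}.

\begin{lemma}\label{lem:weights}
Let $2\le k\le\ell$ and $|\cB|\le\theta X$. Then $\|W\|_j\ll\ell$ for $1\le j\le2\ell$, and
\[
\|W_\cB\|_k\ll\ell\,\theta^{1/(2k)},\qquad \|W_\cB\|_{k/(k-1)}\ll\ell\,\theta^{1-2/k},\qquad \|Y_{k,M}\|_k\ll\frac{(k+M)^2}{\ell}\,e^{-M/(4k)}.
\]
\end{lemma}

\begin{proof}
Since $W(t)\ll\sum_{n\in\Z}(1+|n|)^{-2}n_\ell(t+n\ell)$, the first bound follows from \eqref{counts}. We have $\langle W_\cB\rangle\le2\ell\theta$, so the next two follow from
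\[
\langle W_\cB^k\rangle\le\langle W_\cB\rangle^{1/2}\langle W^{2k-1}\rangle^{1/2},\qquad \|W_\cB\|_{k/(k-1)}\le\|W_\cB\|_1^{1-2/k}\|W\|_2^{2/k}.
\]
For the last bound, group the zeros according to $M+nk<|y_\rho|\le M+(n+1)k$ with $n\ge0$. By \eqref{density} the $n$th group has $\theta\ll e^{-M-nk}$. It therefore contributes
\[
\ll\ell^{-1}\big(M+(n+1)k\big)^2e^{-M/(4k)-n/4}
\]
to the norm, and we sum over $n$.
\end{proof}

For the next two sections, fix a smooth even function $\psi$ with $0\le\psi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.

\section{Proof of Proposition \ref{prop1}}

Let $T$ run through a sequence along which $\mu_T\to\mu$. Fix $j\ge0$, on which the implied constants may depend, and put
\[
Q(u):=\int_u^\infty v^{2j+1}K(v)\,dv .
\]
The integrand is odd, so $Q$ is an even Schwartz function, and it has bandwidth $1/2$. Define $F$ by $\wh F=\psi$. For $\ell\ge100$ let $f(z)=F(z/\ell)$ and $g(z)=Q(z/\ell)$. Then $f*g=\ell g$, and by Fubini's theorem
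\begin{equation}\label{fubini}
\int_0^\infty\lambda^{2j+1}E(\lambda)K(\lambda/\ell)\,d\lambda=\ell^{2j+2}\mu(g)=\ell^{2j+1}\mu(f*g).
\end{equation}
Each fixed derivative of $F$ or $Q$ at $u+iv$ is $O(e^{2\pi|v|}(1+|u|)^{-2})$, and $2\pi/\ell<1/15$. So \eqref{taylor} gives $|D_f|,|D_g|\ll Y_{2,0}$. We have $\|Y_{2,0}\|_2\ll1/\ell$ by Lemma \ref{lem:weights}, and $\sigma_f=\sigma_F\ll1$. Lemmas \ref{lem:primes} and \ref{lem:identity} now show that
\begin{equation}\label{muD}
|\mu_T(f*g)|\ll\|D_g\|_2+o(1).
\end{equation}

\begin{proof}[Proof of \eqref{sumrule}]
Take $j=0$. The bound $\|D_g\|_2\ll1/\ell$ shows only that \eqref{fubini} is bounded, so we isolate the leading term of $D_g$. By Taylor's theorem with a remainder of order four,
\[
\ell D_g(t)=-\tfrac12U(t)+O\big(\ell^{-1}Y_{2,0}(t)\big),\qquad U(t):=\frac1\ell\sum_\rho y_\rho^2\,Q''\Big(\frac{x_\rho-t}\ell\Big),
\]
where we used $y^2e^{|y|/15}\ll e^{|y|/8}$. By Plancherel's theorem,
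\[
\|U\|_2^2=\int_{-1/4}^{1/4}(2\pi\ell\alpha)^4\,\wh Q(\ell\alpha)^2\,dm_T(\alpha),\qquad dm_T(\alpha):=\frac1X\Big|\sum_\rho y_\rho^2\,e(\alpha x_\rho)\Big|^2d\alpha .
\]
The measures $m_T$ do not depend on $\ell$. Since $\psi(2\alpha)=1$ on $[-\frac14,\frac14]$, Plancherel's theorem and Lemma \ref{lem:weights} with $\ell=k=2$ give
\[
m_T([-\tfrac14,\tfrac14])\le\Big\|\sum_\rho y_\rho^2\,F\Big(\frac{x_\rho-t}2\Big)\Big\|_2^2\ll1 .
\]
Passing to a subsequence, we may suppose that $m_T$ converges weakly on $[-\frac14,\frac14]$ to a finite measure $m$. By \eqref{muD}, for every $\ell\ge100$,
\[
\ell\,|\mu(f*g)|\ll\left(\int(\ell\alpha)^4\,\wh Q(\ell\alpha)^2\,dm(\alpha)\right)^{1/2}+\frac1{\ell^2}.
\]
The integrand is uniformly bounded. It vanishes at $\alpha=0$, and it vanishes at any other $\alpha$ once $\ell>1/|\alpha|$. By dominated convergence the right side tends to $0$ as $\ell\to\infty$. In view of \eqref{fubini}, this proves \eqref{sumrule}.
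\end{proof}

\begin{proof}[Proof of \eqref{allrules}]
Fix $\ell$, let $0<\varepsilon<1<M$, and let $\cB$ consist of the zeros with $|y_\rho|>\varepsilon$. Then
\[
Y_{2,0}\ll\varepsilon^2\ell^{-2}W+M^2e^{M/8}\ell^{-2}W_\cB+Y_{2,M}.
\]
By {\bf NBH} we have $|\cB|=o(X)$. Apply Lemma \ref{lem:weights}, let $T\to\infty$, and then let $\varepsilon\to0$ and $M\to\infty$. This shows that $\|Y_{2,0}\|_2\to0$. Hence $\mu(f*g)=0$ by \eqref{muD}, and \eqref{fubini} gives \eqref{allrules}.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{sec:prop2}

\subsection*{The test functions}
For $r\ge1$ define $\Phi_r$ by $\wh\Phi_r(\xi)=\wh\varphi(\xi)\psi(\xi/r)$. By \eqref{phi} and two integrations by parts, for real $u,v$ and $j\le2$,
\begin{gather}
\Phi_r^{(j)}(u+iv)\ll\frac1{(1+|u|)^2}\int_{-r}^r(1+|\xi|)^2\exp\big(2\pi|\xi v|-|\xi|^{9/10}\big)\,d\xi,\label{Phi1}\\
\Phi_r(u)-\varphi(u)\ll(1+|u|)^{-2}\exp(-\tfrac12r^{9/10}).\label{Phi2}
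\end{gather}
For even $n$ with $2\le n\le\ell^{3/4}$, put $f_n(z):=\Phi_{\ell/(50n)}(z/\ell)$. This function has bandwidth $1/(50n)$, and $\sigma_{f_n}\ll1$. We shall apply Lemma \ref{lem:identity} to
\[
f:=f_2,\qquad g:=\ell^{-1}\mathbf 1_{[-A,A]}*f .
\]
Write $r=\ell/100$ and $\Phi=\Phi_r$. Since $A\ge\ell/2$, Fubini's theorem and \eqref{errors} give
\[
a(T)+2\Delta_I(T)=\mu_T(h),\qquad h(x):=\int_{(x-A)/\ell}^{(x+A)/\ell}w(u)\,du .
\]
The function $\ell^{-1}f*g$ is given by the same integral with $\Phi*\Phi$ in place of $w$. Now $w-\Phi*\Phi=\chi'$, where $\wh\chi(\xi)=\wh\varphi(\xi)^2(1-\psi(\xi/r)^2)/(2\pi i\xi)$. This transform vanishes for $|\xi|\le r/2$, so $\chi$ satisfies the bound in \eqref{Phi2}. The difference $h-\ell^{-1}f*g$ equals $\chi((x+A)/\ell)-\chi((x-A)/\ell)$. By \eqref{bounded}, uniformly in $A$,
\begin{equation}\label{reduce}
a(T)+2\Delta_I(T)=\ell^{-1}\mu_T(f*g)+O\big(\ell\exp(-\tfrac12r^{9/10})\big).
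\end{equation}
As $k\le\ell^{3/4}$, the error here is $O(\ell^{-2}e^{-k})$.

\subsection*{Moments of the sum over ordinates}
We claim that
\begin{equation}\label{Rmoment}
\|R_f\|_n\ll\sqrt n+n^2/\ell\qquad(n\text{ even},\ 2\le n\le\ell^{3/4}).
\end{equation}
Since $\ell/(50n)\ge\ell^{1/4}/50$, it follows from \eqref{Phi2} that $|f-f_n|\ll\omega/\ell$ on the real line. Hence $\|R_f-R_{f_n}\|_n\ll1$ by Lemma \ref{lem:weights}. Next, \eqref{Phi1} gives
\[
f_n''(x+iy)\ll\ell^{-2}\omega(x)e^{2\pi|y|/(50n)}\le\ell^{-2}\omega(x)e^{|y|/(4n)}.
\]
By \eqref{taylor} and Lemma \ref{lem:weights}, $\|D_{f_n}\|_n\ll\|Y_{n,0}\|_n\ll n^2/\ell$. Finally $\|P_{f_n}\|_n\ll\sqrt n$ by Lemma \ref{lem:primes}. Since $R_{f_n}=P_{f_n}-D_{f_n}$, this proves \eqref{Rmoment}.

\subsection*{The zeros off the line}
Suppose that $|y|\le16k$ and $v=y/\ell$. For $|\xi|\le r$ and large $\ell$,
\[
2\pi|\xi v|\le32\pi\,\ell^{-1/4}\ell^{1/10}|\xi|^{9/10}\le\tfrac12|\xi|^{9/10},
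\]
so the integral in \eqref{Phi1} is $O(1)$. For arbitrary $y$ it is $O(e^{|y|/8})$. Also
\[
g''(z)=\ell^{-2}\big(\Phi'((z+A)/\ell)-\Phi'((z-A)/\ell)\big).
\]
Let $\cB$ consist of the zeros off the critical line, so that $|\cB|\le b(T)X$. Put
\[
V:=V_1+V_2,\qquad V_1:=(k/\ell)^2W_\cB,\qquad V_2:=Y_{2,16k}.
\]
Then \eqref{taylor} shows that $|D_f(t)|\ll V(t)$ and $|D_g(t)|\ll V(t-A)+V(t+A)$. By Lemma \ref{lem:weights}, with $b=b(T)$,
\[
\|V_1\|_{k/(k-1)}\ll\frac{k^2}\ell\,b^{1-2/k},\qquad \|V_1\|_k+\|V_1\|_2\ll\frac{k^2}\ell,\qquad \|V_2\|_2\ll\frac{k^2}\ell\,e^{-2k}.
\]
The norms are translation invariant. Hence H\"older's inequality and \eqref{Rmoment} give
\begin{align*}
|\langle D_g(2R_f+D_f)\rangle|
&\ll\|V_1\|_{k/(k-1)}\big(\|R_f\|_k+\|V_1\|_k\big)+\|V_2\|_2\big(\|R_f\|_2+\|V_1\|_2+\|V_2\|_2\big)\\
&\ll\frac{k^2}\ell\Big(\sqrt k+\frac{k^2}\ell\Big)\big(b^{1-2/k}+e^{-2k}\big).
\end{align*}
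Considering the cases $b\ge e^{-k}$ and $b<e^{-k}$ separately, we see that $b^{1-2/k}\le e^2(b+e^{-k})$. Now Lemma \ref{lem:identity} and \eqref{reduce} give \eqref{average}.\qed

\section{The limits of a bounded range}\label{sec:limits}

One would like a single bounded interval to give 100\%, or at least to give an exponent larger than $3/4$. We prove neither. The two results of this section identify the obstructions.

Apart from the symmetry and the mean density of the zeros, the proof of Theorem \ref{thm2} uses only \eqref{density}, \eqref{counts} and \eqref{primes}. These statements make sense for any random multiset in $\mathbb C$ that is symmetric under conjugation, stationary under real translations, and has on average one point per unit length. One reads $\langle\cdot\rangle$ as an expectation, and counts divided by $X$ as expected counts per unit length. Call such a multiset a \emph{model}.

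\begin{prop}\label{prop3}
For every large $\ell$ there is a model satisfying \eqref{density}, \eqref{counts} and \eqref{primes} with absolute constants, for which $\Delta(\lambda)\ge0$ on an interval of length $\ell$, and in which a proportion at least $\exp(-C\ell^{3/4})$ of the points are non-real. Here $C$ is absolute.
\end{prop}

\begin{proof}
Let $B$ be a large constant, let $m$ be an even integer that is large in terms of $B$, and put $M=\lceil Bm^{3/4}\rceil$. Let $\mathcal Z$ be the multiset of zeros of
\[
2\cos\pi z-\big(3+\cos(2\pi z/m)\big)^M .
\]
After multiplication by $e(z/2)$, this is a monic polynomial of degree $m$ in $e(z/m)$, with constant term $1$, in which the $m/2-M-1$ coefficients following the leading one vanish. So $\mathcal Z$ has $m$ points in each period of length $m$. By Newton's identities and evenness, the sum of $e(jz/m)$ over these points vanishes for $0<|j|<m/2-M$. Poisson summation now shows that $P_f\equiv0$ for $\mathcal Z$ whenever $f$ has bandwidth $1/8$.

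We next locate the points. Put $q(u)=\log(3+\cos2\pi u)$, $q_1=qq'$, and $\varepsilon=M/(\pi m)$. For real $v$, the equation $z=v+i\varepsilon m\,q(z/m)$ has, by the implicit function theorem, a solution
\[
z(v)=v+i\varepsilon m\,q(v/m)-\varepsilon^2m\,q_1(v/m)+O(\varepsilon^3m).
\]
The expansion may be differentiated in $v$, with error $O(\varepsilon^3)$, and $M/5<\im z(v)<M/2$. The equation defining $\mathcal Z$ is $e^{-i\pi z}(1+e(z))=e^{Mq(z/m)}$. By Rouch\'e's theorem it has a root at $z(2n)+O(e^{-M})$ for each $n\in\Z$. These roots and their conjugates give $m$ points per period, so they exhaust $\mathcal Z$.

Let $x+s(x)$ be the inverse function of $\re z(v)$. The counting function of the real parts of $\mathcal Z$ is $x+s(x)+O(1)$. Here $s$ has period $m$ and, as $m\to\infty$,
\[
s(x)=\varepsilon^2m\big(q_1(x/m)+o(1)\big),\qquad s'(x)=\varepsilon^2\big(q_1'(x/m)+o(1)\big).
\]
By partial summation, the number of pairs per unit length whose real parts differ by at most $\lambda$ is
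\[
2\lambda+\frac1m\int_0^m\big(s(x+\lambda)-s(x-\lambda)\big)s'(x)\,dx+O(1)=2\lambda+\frac{B^4}{\pi^4}J(\lambda/m)+O(1),
\]
where $J(u):=\int_0^1(q_1(v+u)-q_1(v-u))q_1'(v)\,dv$. We have $J(0)=0$ and $J'(0)=2\int_0^1(q_1')^2>0$. So $J$ has a positive lower bound on some fixed interval $[u_0,2u_0]$.

Now put $\eta=e^{-M}$, and define the model as follows. With probability $1-2\eta$ it is the sine process of density $1$. With probability $\eta$ it is the union of two independent sine processes of density $1/2$. With probability $\eta$ it is a uniformly random translate of $\mathcal Z$.

The non-real points have density $\eta$ and height less than $M$, so \eqref{density} holds. The number of points of a sine process in an interval is distributed as a sum of independent Bernoulli variables \cite{HKPV06}, and $\mathcal Z$ has boundedly many points over each unit interval. This gives \eqref{counts}. In the three cases $P_f$ has mean square $\sigma_f^2$, $2\sigma_f^2$ and $0$, and these average to $\sigma_f^2$. For a sine process of density $1$ or $1/2$ and bandwidth $1/(4k)$, the first $k$ moments of $P_f$ are Gaussian \cite{HR03}. Hence \eqref{primes} holds.

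Finally, $E(\lambda)$ is $0$ in the first case and $O(1)$ in the second. Also $1+2G(\lambda)=2\lambda+O(1)$, and $a=\eta$ for the model. Therefore
\[
2\Delta(\lambda)=\eta\big(B^4\pi^{-4}J(\lambda/m)+O(1)\big).
\]
If $B$ is large, this is positive for $u_0m\le\lambda\le2u_0m$. Take $m$ to be the least even integer exceeding $\ell/u_0$.
\end{proof}

This model is required to satisfy \eqref{primes} only for small bandwidth, so it does not exclude an improvement that uses further facts about $\zeta(s)$. On RH, Montgomery's theorem \cite{Mon73} and \eqref{bounded} show that the Fourier transform of every limit measure vanishes on $(-1,1)$. The rate that follows from this information is $e^{-2\pi\ell}$, up to powers of $\ell$.

\begin{prop}\label{prop4}
Let $\ell\ge2$.
\begin{enumerate}
\item[(i)] Assume RH, and assume the formula in {\bf PCC} for $0<\lambda\le\ell$. Then $\limsup_{T\to\infty} b(T)\ll\ell^2e^{-2\pi\ell}$.
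\item[(ii)] There is an even signed measure $\mu$ with $\wh\mu=0$ on $[-1,1]$, such that $\nu+\mu$ and its Fourier transform are non-negative, and such that $\mu=a\delta_0$ on $[-\ell,\ell]$ with $a\asymp\ell^{-1}e^{-2\pi\ell}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\mu$ be a limit measure. We use the square of Logan's kernel \cite{Log88},
\[
h(x):=\left(\frac{\sin\pi\sqrt{x^2-\ell^2}}{\pi\sqrt{x^2-\ell^2}}\right)^2 ,
\]
which is integrable and of exponential type $2\pi$. For $0<\varepsilon<1$ the function $h((1-\varepsilon)x)K(\varepsilon x)$ has bandwidth less than $1$, so $\mu$ annihilates it. Letting $\varepsilon\to0$ and using \eqref{bounded}, we get $\mu(h)=0$. On $(-\ell,\ell)$ we have $\mu=\mu(\{0\})\delta_0$. Hence
\[
\mu(\{0\})\Big(\frac{\sinh\pi\ell}{\pi\ell}\Big)^2\le\int_{|x|\ge\ell}\min\Big(1,\frac1{x^2-\ell^2}\Big)\,d|\mu|(x)\ll1 ,
\]
and \eqref{ba} completes the proof.

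(ii) For $u\ge2$ put $x_n=\sqrt{u^2+n^2/4}$ and $s=\sqrt{z^2-u^2}$. For $|\alpha|\le1$, the meromorphic function $e(\alpha z)/(zs\sin2\pi s)$ is $O_u(|z|^{-2})$ on the circles $|z|=N/2+1/4$, where $N$ is a large integer. Its residues therefore sum to zero, which gives
\[
\frac1{u\sinh2\pi u}=\sum_{n\in\Z}\frac{(-1)^n\cos2\pi\alpha x_n}{2\pi x_n^2}\qquad(|\alpha|\le1).
\]
In other words, the Fourier transform of
\[
\mu^{(u)}:=\frac{\delta_0}{u\sinh2\pi u}-\sum_{n\in\Z}\frac{(-1)^n}{4\pi x_n^2}\,(\delta_{x_n}+\delta_{-x_n})
\]
vanishes on $[-1,1]$. Take $\mu=\int_\ell^{\ell+1}\mu^{(u)}du$. Its atom at $0$ has the stated size. The rest of $\mu$ has a density supported on $|x|\ge\ell$. At most $4|x|+1$ values of $n$ contribute at $x$, and $du=x_n\,dx_n/u$. So this density is at most $(4|x|+1)/(4\pi|x|\ell)<1/2$ in absolute value, and hence $\nu+\mu\ge0$. Its total variation is at most
\[
\sum_{n\in\Z}\frac1{2\pi(\ell^2+n^2/4)}=\frac{\coth2\pi\ell}{\ell}<1 .
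\]
Thus $\wh\mu\ge-1$. Since $\wh\nu=1$ outside $[-1,1]$, we conclude that $\wh\nu+\wh\mu\ge0$.
\end{proof}

Part (ii) shows that Montgomery's theorem, the two positivity conditions, and {\bf PCC} on a bounded range together still allow extra mass at the origin. A proof of the proportion 100\% from a bounded range would need further information, even on RH.

\end{document}
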